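\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\tri}{\triangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\uf}{\mathrm{uf}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Sk}{\mathscr{S}^q_{\Sigma}}
\newcommand{\SW}{\mathscr{S}^q_{\Sigma,\bW}}
\newcommand{\AW}{\mathscr{A}^q_{\Sigma,\bW}}
\newcommand{\tS}{\widetilde{\mathscr{S}}}
\DeclareMathOperator{\Frac}{Frac}

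\title[Walled surfaces and a change of scalars]
{Skein and cluster algebras of walled surfaces by a change of scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ishibashi--Kano--Yuasa that the skein
algebra of a walled surface has a quantum cluster structure. Once square roots
of the wall parameters are adjoined, a local weight on diagrams turns the
wall-passing relations into isotopy. This identifies the algebra with a scalar
extension of Muller's skein algebra, from which the cluster structure descends.
The argument needs neither a basis of the walled skein algebra nor stated skein
algebras, and it also applies to wall systems that are not taut.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Skein realization of quantum cluster algebras with coefficients}
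Let $\Sigma$ be a surface with marked points on its boundary. Muller \cite{Mul}
defined a skein algebra $\Sk$ in which the arcs of each ideal triangulation form
a quantum cluster, in the sense of Berenstein--Zelevinsky \cite{BZ}.
Ishibashi--Kano--Yuasa \cite{IKY} introduced coefficients into this picture.
They draw on $\Sigma$ a system $\bW$ of labeled curves, called \emph{walls}, and
let a strand move across a wall at the cost of a monomial in parameters
$z_{j,\pm}$. This gives an algebra $\SW$ over
$R:=\bZ[q^{\pm1/2},z_{j,+}^{\pm1},z_{j,-}^{\pm1}]$.

To an ideal triangulation they attach a quantum seed. Its cluster variables are
the arcs of the triangulation, each drawn with the fewest possible wall
crossings. Its coefficients, which need not be normalized, are given by shear
coordinates of the walls. Their main result is the following.

\begin{thm}[{\cite[Theorem 1.2]{IKY}}]\label{thm:intro}
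Let $(\Sigma,\bW)$ be a walled surface with taut walls. Then $\SW$ is an Ore
domain, and the above seeds form an exchange pattern in $\Frac\SW$. All its
cluster variables lie in $\SW$, so its quantum cluster algebra satisfies
$\AW\subset\SW[\partial^{-1}]$. If $\Sigma$ has at least two marked points, then
\[
  \AW=\SW[\partial^{-1}].
\]
\end{thm}

Here $[\partial^{-1}]$ denotes localization at the boundary arcs. The inclusion
is written $\AW\subset\SW$ in \cite{IKY}. It has to be read before the frozen
variables are inverted, since boundary arcs are not units of $\SW$.

\subsection{Removing the walls}
Our aim is to derive Theorem \ref{thm:intro} from one observation about the
defining relations. Let $\tR$ be obtained from $R$ by adjoining the square roots
$z_{j,\pm}^{1/2}$. Give a diagram $D$ a weight $w(D)\in\tR$ as follows. Each
crossing with a wall labeled $j$ contributes $(z_{j,+}z_{j,-})^{1/2}$. Each end
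of $D$ contributes $z_{j,+}^{1/2}$ or $z_{j,-}^{1/2}$ for each end of such a wall
at the same marked point, according as it lies to the right or to the left of
that end. The scalar in every wall-passing relation is then the ratio of the
weights of its two diagrams.

\begin{thm}[Theorem \ref{thm:remove}]
For any wall system $\bW$, the rule $D\mapsto w(D)D$ defines an isomorphism of
$\tR$-algebras $\tR\otimes_R\SW\cong\tR\otimes_{\bZ[q^{\pm1/2}]}\Sk$.
\end{thm}

For example, take a square with diagonals $\kappa,\kappa'$ and pairs of opposite
sides $\alpha_1,\alpha_2$ and $\beta_1,\beta_2$, labeled as in Section
\ref{sec:shear}, and one wall along $\kappa$. The diagonals have weight
$(z_+z_-)^{1/2}$, each $\alpha_i$ has weight $z_-^{1/2}$, and each $\beta_i$ has
weight $z_+^{1/2}$. So the relation
$\kappa\kappa'=q\alpha_1\alpha_2+q^{-1}\beta_1\beta_2$ of $\Sk$ becomes
\[
  \kappa\kappa'=qz_+\alpha_1\alpha_2+q^{-1}z_-\beta_1\beta_2
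\]
in $\SW$. The general exchange relation is obtained in the same way. Since $\tR$
is free over $R$, the square roots are easy to remove afterwards.

\subsection{Comparison to earlier work}
The proof in \cite{IKY}, the only one we know of, works inside $\SW$. It shows
that the minimal position of a multicurve is unique up to certain moves
\cite[Section 5]{IKY}, and deduces a basis of $\SW$ by confluence theory
\cite[Theorem 2.21]{IKY}. It uses that $\SW$ is an Ore domain
\cite[Theorem 2.22]{IKY}, a fact deferred there to a sequel on stated skein
algebras. It then computes the exchange relation by sorting the walls in a
quadrilateral into six families.

Here the uniqueness theorem and the basis are not needed, the Ore property is a
short consequence of the isomorphism, and the exchange relation comes from one
identity of intersection numbers. Tautness enters only in the last section, to
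recognize our cluster variables as those of \cite{IKY}.

We use no result of \cite{IKY}. From \cite{Mul} we quote the quantum torus
embedding and the coefficient-free seeds (Theorem \ref{thm:Muller}), which
\cite{IKY} also quotes. We do not use Muller's theorem that the cluster and
skein algebras are equal.

Several ideas below are due to others. Rescaling arcs by half their
intersection numbers with laminations is the method of Fomin--Thurston
\cite[Chapters 3, 14, 15]{FT}; see also Fraser \cite{Fra}. Lemma \ref{lem:square}
and the computation in Proposition \ref{prop:pattern} are versions of their
arguments. Half-differences of intersection numbers also appear in the
commutative skein relations of Musiker--Williams \cite{MW}. In
\cite[Section 4.2]{IKY}, rescaled arcs are used to compare $\SW$ with Muller's
algebra, as a consequence of the main theorem. What we add is to weight all
diagrams, in arbitrary position, so that the comparison can be read off the
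relations and can come first. Finally, Lemma \ref{lem:loops} is proved by the
sticking trick of \cite{IY,IKY}; for its commutative counterpart see \cite{MSW}.

\subsection*{Organization of the paper}
Section \ref{sec:skein} defines $\SW$ and removes the walls. Section
\ref{sec:cluster} collects what we need about surfaces without walls. The main
theorem is proved in Section \ref{sec:comparison}, apart from one statement on
minimal position, which is proved in Section \ref{sec:minimal}.

\subsection*{Notation on marked surfaces}
The surface $\Sigma$ is compact, connected and oriented. Its non-empty finite set
$M\subset\partial\Sigma$ of marked points meets every boundary component, and
$|M|>2\chi(\Sigma)$, so that ideal triangulations exist. Curves meet
$\partial\Sigma$ only at their endpoints. At a boundary point, \emph{right} and
\emph{left} are as seen when looking into $\Sigma$; the boundary orientation
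points to the right.

An \emph{ideal arc} is a simple arc with ends in $M$, possibly equal, which does
not bound a monogon. It is a \emph{boundary arc} if it is parallel to one of the
$|M|$ intervals of $\partial\Sigma\setminus M$. An ideal triangulation $\tri$
includes the boundary arcs, and $\tri_\uf$ is the set of its other arcs. We put
$[x]_+:=\max(x,0)$ and $\bZ_q:=\bZ[q^{\pm1/2}]$.

\subsection*{Notation on quantum tori}
A \emph{based quantum torus} over a commutative $\bZ_q$-algebra has a basis
$\bA(u)$, $u\in\bZ^I$, called its \emph{frame}, with
$\bA(u)\bA(v)=q^{\Pi(u,v)/2}\bA(u+v)$ for an integral skew-symmetric form $\Pi$.
The standard basis of $\bZ^I$ is $(f_i)_{i\in I}$. Over a Noetherian domain, the
torus and its subalgebra generated by the $\bA(f_i)$ are Noetherian domains.
Hence they are Ore domains, and they have the same skew-field of fractions.

\section{Skein algebras of walled surfaces}\label{sec:skein}

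\subsection{Walled surfaces and skein relations}
A \emph{diagram} is a finite family of immersed loops and arcs with ends in $M$.
Its interior multiple points are transverse crossings with over/under
information. Its ends at each marked point have distinct directions and are
ordered by elevation, with ties allowed. Muller's algebra $\Sk$ is the
$\bZ_q$-module spanned by isotopy classes $[D]$ of diagrams, modulo the following
local relations.
\begin{enumerate}
\item[(K1)] A crossing is $q$ times its positive smoothing plus $q^{-1}$ times
its negative smoothing.
\item[(K2)] A trivial loop is the scalar $-q^2-q^{-2}$.
\item[(K3)] Raising the right (resp.\ left) one of two level ends just above the
other multiplies the diagram by $q^{1/2}$ (resp.\ $q^{-1/2}$).
\item[(K4)] An arc bounding a monogon is $0$.
\end{enumerate}
The product is superposition. Thus a change of elevations only multiplies a
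diagram by a power of $q^{1/2}$. An ideal arc $\alpha$, with level ends, defines
an element $[\alpha]$.

A \emph{wall system} $\bW=(\sfC,J,\ell)$ is a finite set $\sfC$ of simple loops
and simple arcs with ends in $M$, in general position, together with a surjective
labeling $\ell\colon\sfC\to J$. Let $\bP$ be the group of Laurent monomials in
the variables $z_{j,+},z_{j,-}$ for $j\in J$. Put
\[
  R:=\bZ_q\bP,\qquad \tR:=\bZ_q[z_{j,+}^{\pm1/2},z_{j,-}^{\pm1/2}\mid j\in J],
  \qquad a_j:=z_{j,+}z_{j,-}.
\]
A diagram is \emph{$\bW$-transverse} if it is in general position with the walls;
in particular, none of its ends is tangent to a wall. A \emph{$\bW$-isotopy} is an
isotopy through such diagrams.

\begin{dfn}[\cite{IKY}]
The algebra $\SW$ is the $R$-module spanned by the $\bW$-isotopy classes $[D]_\bW$
of $\bW$-transverse diagrams, modulo (K1)--(K4) away from the walls and the
following local \emph{wall-passing relations}, where $j$ is the label of the wall.
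\begin{enumerate}
\item[(W1)] If a strand of $D$ crosses a wall and returns at once, and $D'$ is
obtained by pulling it back, then $[D]_\bW=a_j[D']_\bW$.
\item[(W2)] Suppose a strand of $D$ leaves a marked point just to the right
(resp.\ left) of a wall and crosses it at once. If $D'$ is obtained by letting it
leave on the other side without crossing, then $[D]_\bW=z_{j,+}[D']_\bW$
(resp.\ $[D]_\bW=z_{j,-}[D']_\bW$).
\item[(W3)] If $D'$ is obtained by moving a strand of $D$ past a crossing of two
walls, then $[D]_\bW=[D']_\bW$.
\end{enumerate}
The product is again superposition.
\end{dfn}

\subsection{Removing the walls}

\begin{dfn}
The \emph{weight} $w(D)\in\tR$ of a $\bW$-transverse diagram $D$ is the product of
\begin{itemize}
\item $a_j^{1/2}$ for each crossing of $D$ with a wall labeled $j$, and
\item $z_{j,+}^{1/2}$ (resp.\ $z_{j,-}^{1/2}$) for each pair consisting of an end
of a wall labeled $j$ and an end of $D$ to its right (resp.\ left) at the same
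marked point.
\end{itemize}
\end{dfn}

The weight is invariant under $\bW$-isotopy and multiplicative under
superposition. Put $\tS:=\tR\otimes_{\bZ_q}\Sk$.

\begin{thm}\label{thm:remove}
The rule $[D]_\bW\mapsto w(D)[D]$ defines an isomorphism of $\tR$-algebras
$\tR\otimes_R\SW\to\tS$.
\end{thm}

\begin{proof}
In each of (K1)--(K4), all the diagrams have the same weight. In (W1), (W2) and
(W3), the ratio $w(D)/w(D')$ is respectively
\[
  a_j^{1/2}a_j^{1/2}=a_j,\qquad
  \frac{z_{j,\pm}^{1/2}\,a_j^{1/2}}{z_{j,\mp}^{1/2}}=z_{j,\pm},\qquad 1 .
\]
So the rule is well defined, and it is multiplicative because $w$ is. The same
computation shows that the elements $D^\circ:=w(D)^{-1}[D]_\bW$ of
$\tR\otimes_R\SW$ satisfy (K1)--(K4) away from the walls, and are unchanged by
the moves in (W1)--(W3).

We claim that $D^\circ$ depends only on the isotopy class of $D$ in $\Sigma$. A
generic isotopy fails to be $\bW$-transverse at finitely many times. At each of
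them, one of four things happens: a strand touches a wall, an end becomes tangent
to a wall, a strand passes a crossing of walls, or a crossing of the diagram
passes a wall. The first three are the moves (W1)--(W3). In the fourth case,
apply (K1) before and after. One smoothing gives two $\bW$-isotopic diagrams, and
the other gives two diagrams related by two moves (W1). This proves the claim.

Every diagram is isotopic to a $\bW$-transverse one, and every instance of
(K1)--(K4) can be isotoped into a small disk or a thin sector that misses the
walls. Hence $[D]\mapsto D^\circ$ is well defined on $\tS$, and it is the inverse
map.
\end{proof}

\begin{cor}\label{cor:descent}
The rule $[D]_\bW=w(D)[D]$ identifies $\SW$ with an $R$-subalgebra of $\tS$.
For every $R$-submodule $N\subset\SW$ we have
\begin{equation}\label{eq:descent}
  (\tR\cdot N)\cap\SW=N .
\end{equation}
\end{cor}

\begin{proof}
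The square-free products $t$ of the $z_{j,\pm}^{1/2}$, including $t=1$, form a
basis of $\tR$ over $R$. So $\tS=\bigoplus_t t\,\SW$ and
$\tR\cdot N=\bigoplus_t tN$. Take the summand $t=1$.
\end{proof}

We make this identification from now on.

\subsection{Arcs in a walled surface}
For a wall $\gamma$, let $\gamma_+$ (resp.\ $\gamma_-$) be the simple curve obtained
by sliding its ends slightly to the right (resp.\ left) along $\partial\Sigma$. For
a loop this means $\gamma_\pm=\gamma$. Let $\Lambda$ be the family of these
$2|\sfC|$ curves, and put $z_\lambda:=z_{\ell(\gamma),\pm}$ for $\lambda=\gamma_\pm$.
If the slides are small enough, a slid end crosses exactly those ends of $D$ that
lie on the side towards which it moves. Therefore
\begin{equation}\label{eq:weight}
  w(D)=\prod_{\lambda\in\Lambda}z_\lambda^{|D\cap\lambda|/2}.
\end{equation}

We count intersections in the universal cover $\widetilde\Sigma$. The lifts of
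$\lambda\in\Lambda$ (the components of its preimage) are disjoint and locally
finite, and each cuts $\widetilde\Sigma$ into two connected pieces. For an ideal
arc $\alpha$, let $i(\alpha,\lambda)$ be the number of lifts of $\lambda$ that
separate the two ends of a fixed lift of $\alpha$. If $D$ represents $\alpha$, a
lift $\widetilde D$ crosses a lift of $\lambda$ an odd number of times exactly
when the latter separates its ends. Hence
\begin{equation}\label{eq:parity}
  |D\cap\lambda|\equiv i(\alpha,\lambda)\pmod 2,
\end{equation}
and the two numbers are equal if $\widetilde D$ crosses each lift at most once.
Define
\begin{equation}\label{eq:variable}
  m_\alpha:=\prod_{\lambda\in\Lambda}z_\lambda^{i(\alpha,\lambda)/2},\qquad
  A_\alpha:=m_\alpha[\alpha].
\end{equation}
By \eqref{eq:weight} and \eqref{eq:parity} we have $m_\alpha/w(D)\in\bP$, so
\[
  A_\alpha=\frac{m_\alpha}{w(D)}\,[D]_\bW\in\SW .
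\]

A \emph{bigon} between two curves is an embedded disk bounded by one subarc of
each, with one corner at a crossing and the other at a crossing or a marked
point. The system $\bW$ is \emph{taut} if no wall bounds a disk or a monogon and
no two walls have a bigon. A simple $\bW$-transverse representative of $\alpha$ is
\emph{$\bW$-minimal} if it has the least possible number of crossings with the
walls. The cluster variables of \cite{IKY} are the classes of such
representatives. We show in Section \ref{sec:minimal} that they are our $A_\alpha$.

\begin{prop}\label{prop:minimal}
If $\bW$ is taut and $D$ is a $\bW$-minimal representative of an ideal arc
$\alpha$, then $[D]_\bW=A_\alpha$.
\end{prop}

\section{Cluster algebras from marked surfaces}\label{sec:cluster}

\subsection{Quantum cluster algebras with coefficients}
We follow the conventions of \cite[Section 3]{IKY}. Fix finite sets
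$I_\uf\subset I$. A \emph{quantum seed} $(\ve,\Pi,\bA,\mathbf p)$ in a skew-field
$\mathcal F$ consists of
\begin{itemize}
\item a compatible pair $(\ve,\Pi)$ in the sense of \cite{BZ}, with the exchange
matrix written as $\ve=(\ve_{ij})_{i\in I_\uf,\,j\in I}$;
\item the frame $\bA$ of a based quantum torus over $\bZ_q\bP$, with form $\Pi$
and skew-field of fractions $\mathcal F$;
\item coefficients $\mathbf p=(p_i^+,p_i^-)_{i\in I_\uf}$ in $\bP$.
\end{itemize}
The \emph{cluster variables} are the $A_i:=\bA(f_i)$, and they are \emph{frozen}
for $i\notin I_\uf$. Put $y_i:=p_i^+/p_i^-$.

A second seed, written with primes, is a \emph{mutation} of the first at
$k\in I_\uf$ if the following hold. The pair $(\ve',\Pi')$ is the mutation of
$(\ve,\Pi)$ as in \cite{BZ}. In particular,
\begin{equation}\label{eq:mut-matrix}
  \ve'_{ij}=\begin{cases}
  -\ve_{ij}&\text{if }k\in\{i,j\},\\
  \ve_{ij}+\ve_{ik}[s\,\ve_{kj}]_+&\text{otherwise},\end{cases}
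\end{equation}
where $s\in\{+,-\}$ is a sign with $s\,\ve_{ik}\ge0$. Moreover $A_i'=A_i$ for
$i\ne k$, and
\begin{gather}
  A'_k=p_k^+\bA(v_+)+p_k^-\bA(v_-),\qquad
  v_\pm:=-f_k+\sum_{j\in I}[\pm\ve_{kj}]_+f_j,\label{eq:mut-A}\\
  p'^{\pm}_k=p_k^{\mp},\qquad y'_i=y_i\,(p_k^{s})^{\ve_{ik}}\quad(i\ne k).
  \label{eq:mut-p}
\end{gather}
An \emph{exchange pattern} on $\Sigma$ assigns to each ideal triangulation $\tri$ a
seed with $(I,I_\uf)=(\tri,\tri_\uf)$, in such a way that flips are mutations. Its
\emph{quantum cluster algebra} is the $\bZ_q\bP$-subalgebra of $\mathcal F$
generated by all the cluster variables and the inverses of the frozen ones.

\subsection{The coefficient-free case}
For a triangulation $\tri$, let $\ve^\tri_{\alpha\beta}$ be the number of triangles
in which $\beta$ follows $\alpha$ counter-clockwise, minus the number in which it
precedes $\alpha$. By (K3) we have
$[\alpha][\beta]=q^{\Pi^\tri(f_\alpha,f_\beta)}[\beta][\alpha]$ for
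$\alpha,\beta\in\tri$, where $\Pi^\tri$ is an integral skew-symmetric form.

\begin{thm}[{\cite[Theorem 6.14, Proposition 7.8, Theorem 7.9]{Mul}}]
\label{thm:Muller}
The algebra $\Sk$ embeds in its Ore localization at the arcs of $\tri$. This
localization is a based quantum torus $\bT^\tri$ over $\bZ_q$, with form $\Pi^\tri$
and a frame $\bA_0^\tri$ such that $\bA_0^\tri(f_\alpha)=[\alpha]$. The triples
$(\ve^\tri,\Pi^\tri,\bA_0^\tri)$ form an exchange pattern in $\Frac\Sk$ with all
coefficients equal to $1$.
\end{thm}

A boundary arc can be drawn without crossing a given diagram. So it commutes with
that diagram up to a power of $q^{1/2}$, and denominators made of boundary arcs can
always be collected on the left.

\begin{lem}\label{lem:loops}
Suppose that $|M|\ge2$. For every $x\in\Sk$ there is a product $X$ of boundary arcs
such that $Xx$ is a polynomial in ideal arcs.
\end{lem}

\begin{proof}
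By (K1)--(K4), the algebra $\Sk$ is generated by ideal arcs and simple loops. So it
suffices to treat a simple loop $\zeta$.

Take two distinct boundary intervals $E_1,E_2$, with boundary arcs $e_1,e_2$ and
thin neighborhoods $U_1,U_2$ that meet at most in marked points. Join $E_1$ and $E_2$
to $\zeta$ by disjoint simple paths that meet $\zeta$ only at their last points.
(If the second path runs into the first, continue alongside it.) Push $\zeta$ along
these paths, so that it enters each $U_k$ once and turns back. Outside $U_1\cup U_2$
it then consists of two disjoint paths $\eta,\eta'$, each going from $U_1$ to $U_2$.

Consider three ways to continue $\eta$ and $\eta'$ inside $U_k$:
\begin{itemize}
\item[$T$:] they are joined by the turn-back, and $e_k$ is added;
\item[$P$:] they run to the two ends of $E_k$ without crossing;
\item[$Q$:] they run to the opposite ends, with $\eta$ crossing once over $\eta'$.
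\end{itemize}
The smoothings of $Q$ are $P$ and $T$, so (K1) gives $T=q^{\pm1}Q-q^{\pm2}P$.
Applying this in both $U_1$ and $U_2$ expresses $[e_1][e_2][\zeta]$ as a
$\bZ_q$-linear combination of four diagrams. Each of them consists of an extension
of $\eta$ passing over an extension of $\eta'$. Both extensions are simple, since
each has one end in $U_1$ and the other in $U_2$. By (K3) and (K4), each diagram is
therefore zero or a power of $q^{1/2}$ times a product of two ideal arcs.
\end{proof}

\subsection{Shear coordinates}\label{sec:shear}
Let $\kappa\in\tri_\uf$ and let $\kappa'$ be its flip. Lift the surrounding
quadrilateral to $\widetilde\Sigma$, and number its vertices $1,2,3,4$
counter-clockwise so that the arcs lift as follows:
\[
  \kappa=13,\quad\kappa'=24,\qquad
  \beta_1=12,\quad\alpha_1=23,\quad\beta_2=34,\quad\alpha_2=41 .
\]
Opposite sides may coincide in $\Sigma$. Adjacent sides do not, since their common
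vertex would then be an interior point. Hence
\begin{equation}\label{eq:sides}
  \sum_{\beta\in\tri}[\ve^\tri_{\kappa\beta}]_+f_\beta=f_{\beta_1}+f_{\beta_2},\qquad
  \sum_{\beta\in\tri}[-\ve^\tri_{\kappa\beta}]_+f_\beta=f_{\alpha_1}+f_{\alpha_2}.
\end{equation}
For $\lambda\in\Lambda$, let $n^+$ be the number of its lifts that separate
$\{1,2\}$ from $\{3,4\}$, and $n^-$ the number that separate $\{2,3\}$ from
$\{4,1\}$. When $\lambda$ is pulled tight with respect to $\tri$, these count its
strands from $\alpha_1$ to $\alpha_2$ and from $\beta_1$ to $\beta_2$, respectively.
So
\[
  x^\tri_\kappa(\lambda):=n^+-n^-
\]
is the usual \emph{shear coordinate}, with the sign convention of \cite{IKY}.

\begin{lem}\label{lem:square}
For both signs,
\[
  i(\kappa,\lambda)+i(\kappa',\lambda)
  -\sum_{\beta\in\tri}[\pm\ve^\tri_{\kappa\beta}]_+\,i(\beta,\lambda)
  =2\,[\pm x^\tri_\kappa(\lambda)]_+ .
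\]
\end{lem}

\begin{proof}
A lift of $\lambda$ cannot separate $\{1,3\}$ from $\{2,4\}$, because every path
from $1$ to $3$ meets every path from $2$ to $4$. In the remaining cases it
contributes to the sums of intersection numbers as follows.
\[
\begin{array}{l|ccc}
\text{the lift separates}&\kappa,\kappa'&\beta_1,\beta_2&\alpha_1,\alpha_2\\\hline
\text{no two vertices}&0&0&0\\
\text{one vertex from the others}&1&1&1\\
\{1,2\}\text{ from }\{3,4\}&2&0&2\\
\{2,3\}\text{ from }\{4,1\}&2&2&0
\end{array}
\]
By \eqref{eq:sides}, the left-hand side is thus $2n^\pm$. If one lift separates
$\{1,2\}$ from $\{3,4\}$, any other lift misses one of its two sides, and so cannot
separate both $1$ from $2$ and $3$ from $4$. Hence $n^+n^-=0$, which gives
$n^\pm=[\pm x^\tri_\kappa(\lambda)]_+$.
\end{proof}

\section{Comparison of skein and cluster algebras}\label{sec:comparison}

In this section $\bW$ is any wall system, taut or not.

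\subsection{The skew-field of fractions}
Since $\tR$ is free over $\bZ_q$, Theorem \ref{thm:Muller} embeds $\tS$ in the
quantum torus $\tR\otimes_{\bZ_q}\bT^\tri$ for every $\tri$. All computations below
take place in their common skew-field of fractions. For $u\in\bZ^\tri$, put
\[
  m^u:=\prod_{\alpha\in\tri}m_\alpha^{u_\alpha},\qquad
  \bA^\tri(u):=m^u\bA_0^\tri(u).
\]
These elements are linearly independent and multiply by the same rule as the
$\bA_0^\tri(u)$. So they are the frame of a based quantum torus $\bT^\tri_\bW$ over
$R$, and $\bA^\tri(f_\alpha)=A_\alpha$.

\begin{prop}\label{prop:ore}
The algebra $\SW$ is an Ore domain, and $\Frac\SW=\Frac\bT^\tri_\bW$ for every $\tri$.
\end{prop}

\begin{proof}
Let $N\subset\SW$ be the $R$-subalgebra generated by the $A_\alpha$ with
$\alpha\in\tri$. Any $x\in\SW$ is a Laurent polynomial over $\tR$ in these elements,
so $Xx\in\tR\cdot N$ for some monomial $X$ in them. As $Xx\in\SW$, equation
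\eqref{eq:descent} gives $Xx\in N$. Thus $N\subset\SW\subset\bT^\tri_\bW$. Every
element of $\Frac\bT^\tri_\bW=\Frac N$ is both a left and a right fraction of
elements of $N$, hence of $\SW$. The assertion follows.
\end{proof}

\subsection{The cluster structure}
As in \cite[Section 4.1]{IKY}, define coefficients $\mathbf p^\tri$ by
\[
  p^{\tri,\pm}_\kappa:=\prod_{\lambda\in\Lambda}
  z_\lambda^{[\pm x^\tri_\kappa(\lambda)]_+}\in\bP\qquad(\kappa\in\tri_\uf).
\]

\begin{prop}\label{prop:pattern}
The tuples $(\ve^\tri,\Pi^\tri,\bA^\tri,\mathbf p^\tri)$ form an exchange pattern in
$\Frac\SW$.
\end{prop}

\begin{proof}
By Theorem \ref{thm:Muller} and Proposition \ref{prop:ore}, they are quantum seeds,
and their matrices mutate correctly. It remains to check \eqref{eq:mut-A} and
\eqref{eq:mut-p} for the flip of $\kappa\in\tri_\uf$ to $\kappa'$. We drop the
superscript $\tri$ and use primes for the flipped triangulation. Lemma
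\ref{lem:square} says that
\begin{equation}\label{eq:key}
  p_\kappa^\pm
  =m_\kappa m_{\kappa'}\prod_{\beta\in\tri}m_\beta^{-[\pm\ve_{\kappa\beta}]_+}
  =m_{\kappa'}\,m^{-v_\pm}.
\end{equation}
Multiplying Muller's relation $[\kappa']=\bA_0(v_+)+\bA_0(v_-)$ by $m_{\kappa'}$, we
obtain
\[
  A_{\kappa'}=p_\kappa^+\bA(v_+)+p_\kappa^-\bA(v_-),
\]
which is \eqref{eq:mut-A}.

Formula \eqref{eq:key} holds for every interior arc of every triangulation. Since
$\ve'_{\kappa'\beta}=-\ve_{\kappa\beta}$, it gives $p'^\pm_{\kappa'}=p_\kappa^\mp$.
It also gives $y_\alpha=\prod_\beta m_\beta^{-\ve_{\alpha\beta}}$, and likewise for
$y'_\alpha$. For $\alpha\ne\kappa$, put $e:=\ve_{\alpha\kappa}$ and choose a sign $s$
with $se\ge0$. Then \eqref{eq:mut-matrix} yields
\[
  \frac{y'_\alpha}{y_\alpha}
  =(m_\kappa m_{\kappa'})^{e}\prod_{\beta\ne\kappa}
   m_\beta^{-e[s\,\ve_{\kappa\beta}]_+}
  =(p_\kappa^s)^{e}.
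\]
This proves \eqref{eq:mut-p}.
\end{proof}

Let $\AW$ be the quantum cluster algebra of this pattern. Its cluster variables are
the $A_\alpha$ for all ideal arcs $\alpha$, and the frozen ones come from the boundary
arcs. The localization $\SW[\partial^{-1}]$ is the subalgebra of $\Frac\SW$ generated
by $\SW$ and the inverses of the frozen variables.

\begin{thm}\label{thm:main}
For any walled surface $(\Sigma,\bW)$, all cluster variables lie in $\SW$, and
$\AW\subset\SW[\partial^{-1}]$. Equality holds if $|M|\ge2$.
\end{thm}

\begin{proof}
We saw after \eqref{eq:variable} that $A_\alpha\in\SW$, and this gives the inclusion.

Suppose that $|M|\ge2$. Let $N\subset\SW$ be the $R$-subalgebra generated by all the
$A_\alpha$. Since each $m_\alpha$ is a unit of $\tR$, the algebra $\tR\cdot N$ contains
every $[\alpha]$. Let $x\in\SW\subset\tR\otimes_{\bZ_q}\Sk$. By Lemma \ref{lem:loops},
there is a product $X$ of frozen variables with $Xx\in\tR\cdot N$. As $Xx\in\SW$,
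equation \eqref{eq:descent} gives $Xx\in N$. Hence $x\in X^{-1}N\subset\AW$.
\end{proof}

For taut $\bW$, Proposition \ref{prop:minimal} shows that our seeds are those of
\cite{IKY}. So Propositions \ref{prop:ore} and \ref{prop:pattern} and Theorem
\ref{thm:main} give Theorem \ref{thm:intro}.

\section{Minimal position of an arc}\label{sec:minimal}

We use the classical bigon criterion (cf.\ \cite[Lemma 1.8 and Section 1.2.7]{FM}),
and recall its proof because a corner may be a marked point.

\begin{lem}\label{lem:bigon}
Let $D$ be an ideal arc, and let $\gamma$ be an ideal arc or a non-contractible simple
loop transverse to it. If they have no bigon, then a lift of $D$ and a lift of $\gamma$
meet either in at most one point, or exactly in their two endpoints.
\end{lem}

\begin{proof}
Otherwise two lifts have a bigon in $\widetilde\Sigma$. Among all bigons between a lift
of $D$ and a lift of $\gamma$, take a minimal one under inclusion. No lift enters it,
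since that would cut off a smaller one. So its interior is a complementary region of the
preimage of $D\cup\gamma$. This region projects injectively, because its closure is
compact and $\pi_1(\Sigma)$ is torsion-free. The two sides project to different edges of
the graph $D\cup\gamma$. The two corners project to different vertices, being crossings
of opposite signs, or a crossing and a marked point. So the bigon embeds in $\Sigma$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:minimal}]
We first show that $D$ has no bigon with any wall. Otherwise take such a bigon $B$,
minimal under inclusion, with sides $d\subset D$ and $g\subset\gamma$. No curve involved
bounds a disk or a monogon, so any strand of $D$ or of a wall inside $B$ joins two
distinct points of $\partial B$.

A strand of $D$ would have both ends on $g$ and cut off a smaller bigon, so there is none.
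For the same reason, no strand of a wall has both ends on $d$; in particular there is no
strand of $\gamma$. By tautness, no strand of another wall has both ends on $g$. Thus every
strand joins the interior of $d$ to the interior of $g$, and these two sides cross the other
walls equally often. Push $d$ across $B$ to a parallel copy of $g$ just outside $B$. The
resulting simple arc has lost the one or two crossings at the corners, which contradicts the
minimality of $D$.

Now fix a lift $\widetilde D$ and a lift $\widetilde\gamma$ of a wall, and apply Lemma
\ref{lem:bigon}. If they meet in at most one point, then each of the slid curves
$\widetilde\gamma_\pm$ crosses $\widetilde D$ at most once. If they meet exactly in their two
endpoints, then $\widetilde D$ lies on one side of $\widetilde\gamma$. This side is on the right
as seen from one endpoint and on the left as seen from the other, so each of
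$\widetilde\gamma_\pm$ crosses $\widetilde D$ exactly once.

Therefore $|D\cap\lambda|=i(\alpha,\lambda)$ for all $\lambda\in\Lambda$. By \eqref{eq:weight}
we get $w(D)=m_\alpha$, and so $[D]_\bW=A_\alpha$.
\end{proof}

\end{document}
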